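# Entanglement between Low- and High-Lying Atomic Spin Waves at the Optical-Depth Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network that stores information in ground states and processes it in Rydberg states needs an efficient link between the two. We find the exact limit on the entanglement that one photon, in a single pass and without post-selection, can establish between spin waves in two atomic ensembles. In the standard Maxwell–Bloch model, no control lets an ensemble of optical depth $D$ emit or absorb a photon with probability above $D/(D+4)$. Explicit control fields that vary along the ensemble reach this value, which exceeds the established optimum for uniform control at every depth. The read-out stages are also solved exactly. The error for a flat spin wave falls from order $D^{-1/2}$ to order $(\ln D)/D$, and the efficiency of storage with forward retrieval at $D=24$ rises from 54% to 70%. The results are analytical.

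---

Entanglement between distant nodes is the resource on which a quantum network runs [1]. It is most useful when it is present in every trial, and not only in the rare trials selected afterwards by photon detection. The probability that one node releases a photon and another catches it therefore matters as much as the quality of the post-selected state.

Low-lying spin waves are good memories [2], while high-lying (Rydberg) spin waves provide strong interactions [3]. Ding *et al.* [4] entangled the two in clouds of optical depths 20 and 10. They obtained a post-selected fidelity of 89.4% and a memory efficiency of 22.9%. Distante *et al.* [5] stored photons from a ground-state memory in a Rydberg level. An *et al.* [6] entangled two cavity-assisted Rydberg superatoms by heralded storage, with a fidelity of 70.5% and a heralding efficiency of 2.1%.

The theoretical benchmark for cavity-free links is the optimum of Gorshkov *et al.* [7]. For a resonant intensity transmission $e^{-D}$, it gives an error of about $5.8/D$ for emission or absorption. It has been tested experimentally [8] and is widely treated as the fundamental limit of a disordered ensemble [9]. Recent high-efficiency memories likewise optimize the control in time [10]. The known ways past it add a cavity [11], a second pass [12] or spatial order [9,13]. Its derivation, however, assumes that every atom sees the same control pulse. Position-dependent controls have been used for slow light [14], phase matching [15], ordered arrays [13] and steady-state frequency conversion [16]. To our knowledge, the optimum of a disordered memory under such controls has not been found.

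In this letter, we find that optimum. Let a channel of transmission $T$ join a low-lying ensemble A to a high-lying ensemble B. The greatest probability of moving one excitation from A to B in a single pass is

$$
\eta=T\,\frac{D_A}{D_A+4}\,\frac{D_B}{D_B+4}. \tag{1}
$$

We first prove that no control exceeds Eq. (1), and then give pulses that approach it. Next we solve the two read-out problems that arise in verifying the link. Finally, we show that the optimal which-path concurrence is $\sqrt\eta$ and the optimal K-vector Bell fidelity is $\eta$, with all failed trials counted. Throughout, "optimal" refers to a supremum over controls.

Each ensemble has a ground level $|g\rangle$, an optically excited level $|e\rangle$ and a storage level $|s\rangle$. The last is a hyperfine level in A and a Rydberg level in B. For one excitation, the amplitudes of the signal field $E$, the polarization $P$ and the spin wave $S$ obey [7]

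$$
\begin{aligned}
\partial_zE&=i\sqrt d\,P,\\
\partial_tP&=-(1+i\Delta)P+i\sqrt d\,E+i\Omega S,\\
\partial_tS&=-(\gamma_s+i\delta)S+i\Omega^*P .
\end{aligned}\tag{2}
$$

Here $d=D/2$, and $z\in[0,1]$ is the fraction of atoms lying upstream. The retarded time $t$ is measured in units of the decay time of $P$. We allow the control $\Omega$ and the detunings $\Delta,\delta$ to be arbitrary functions of both $z$ and $t$. This includes electromagnetically induced transparency, Raman and gradient-echo protocols. By *uniform control* we mean the setting of Ref. [7]: $\Omega=\Omega(t)$, constant $\Delta$ and $\delta=0$. The upper bounds below hold for every spin decay rate $\gamma_s\ge0$. The constructions take $\gamma_s=0$ unless stated otherwise.

We begin with the upper bound. With the excitation density $n=|P|^2+|S|^2$, Eq. (2) gives

$$
\partial_tn+\partial_z|E|^2=-\frac2d|\partial_zE|^2-2\gamma_s|S|^2 . \tag{3}
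$$

In particular, the linear evolution never increases the norm. Fix a time window, let $\|\cdot\|$ be the $L^2$ norm over it, and put $u(z)=\|E(z,\cdot)\|$. The triangle inequality gives $|u'|\le\|\partial_zE\|$. Integrating Eq. (3) over the window therefore yields

$$
(u^2)'+\frac2d\,u'^2\le n_i(z)-n_f(z), \tag{4}
$$

where $n_i$ and $n_f$ are the initial and final densities. The controls have dropped out: any change of the field along the cloud carries a minimum cost in scattering.

Now integrate over $z$, write $N_{i,f}=\int n_{i,f}\,dz$, and use $\int u'^2dz\ge[u(1)-u(0)]^2$. This gives

$$
u(1)^2-u(0)^2+\frac2d\,[u(1)-u(0)]^2\le N_i-N_f . \tag{5}
$$

Define $\eta_0=d/(d+2)=D/(D+4)$. For emission, $u(0)=0$. For absorption, $u(0)=1$ and $N_i=0$. In these two cases Eq. (5) reads, respectively,

$$
u(1)^2\le\eta_0\,(N_i-N_f),\qquad
N_f\le\eta_0-\frac{[u(1)-1+\eta_0]^2}{\eta_0}\le\eta_0 . \tag{6}
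$$

Applying the first inequality to A and the second to B proves that Eq. (1) is an upper bound. The proof is unchanged if the amplitudes carry a path label or the state of a spectator qubit, provided $|\cdot|^2$ sums over these indices.

Rydberg interactions cannot evade Eq. (5), even with many excitations. Consider $M$ atoms with lowering operators $\sigma_j=|g\rangle_j\langle e|$. Each emits into the signal mode at rate $\Gamma_1$ and scatters independently back to $|g\rangle$ at rate $\Gamma'$, so that $D=4M\Gamma_1/\Gamma'$. The input–output relation is $b_{\rm out}-b_{\rm in}=-i\sqrt{\Gamma_1}J$ with $J=\sum_j\sigma_j$, and Cauchy–Schwarz gives $J^\dagger J\le M\sum_j\sigma_j^\dagger\sigma_j$. In the seminorm $(\int\langle X^\dagger X\rangle dt)^{1/2}$, the triangle inequality then relates the mean numbers of outgoing, incoming and scattered photons:

$$
\left(\sqrt{N_{\rm out}}-\sqrt{N_{\rm in}}\right)^2\le\frac D4\,N_{\rm sc}.
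$$

Suppose the atomic Hamiltonian conserves the number of atoms outside $|g\rangle$. Then $N_{\rm out}-N_{\rm in}+N_{\rm sc}\le N_i-N_f$, and Eq. (5) follows for mean numbers.

To reach the bound, the field should keep the same temporal shape everywhere in the cloud. We prescribe this field and solve for the control, as is done for a single atom in a cavity [17,18]. Set $\Delta=\delta=0$. Choose a real pulse $f(t)$ and a real profile $u(z)$ with $u'\neq0$, and define $a(z)=1+du/u'$. Let $Q(z,t)>0$ satisfy

$$
\partial_tQ=-2\gamma_sQ-2f\,(af+\dot f). \tag{7}
$$

Then

$$
E=uf,\qquad P=-\frac{iu'f}{\sqrt d},\qquad S=-u'\sqrt{\frac Qd},\qquad \Omega=\frac{af+\dot f}{\sqrt Q} \tag{8}
$$

is an exact solution of Eq. (2), with no adiabatic approximation. The first line of Eq. (2) is immediate. In the second, both $\partial_tP+P-i\sqrt dE$ and $i\Omega S$ equal $-iu'(af+\dot f)/\sqrt d$. The third line is Eq. (7).

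It remains to ensure that $Q>0$. Take the normalized pulse $f=\sqrt{2/\tau}\,\sin(\pi t/\tau)$ on $[0,\tau]$, and put $\epsilon=7/\tau^3$. For $\gamma_s=0$, we solve Eq. (7) by

$$
Q=\epsilon-f^2+2|a|\times
\begin{cases}
\int_t^\tau f^2\,dt', & a\ge1\ \ \text{(emission)},\\[3pt]
\int_0^t f^2\,dt', & a\le-1\ \ \text{(absorption)}.
\end{cases}\tag{9}
$$

The pulse vanishes at both ends and obeys $|\dot f|\le c$ with $c^2=2\pi^2/\tau^3$. Since $f^2\ge f^2|\dot f|/c$, each integral in Eq. (9) is at least $f^3/(3c)$. Hence

$$
Q\ge\epsilon-f^2+\frac{2f^3}{3c}\ge\epsilon-\frac{c^2}{3}>0 ,
$$

and the control is bounded.

For emission choose $u\propto z$, so that $a=1+dz$. At $t=0$ we have $P=0$ and a spin wave $S_0(z)\propto\sqrt{2+2dz+\epsilon}$ of norm squared $u(1)^2(d+2+\epsilon)/d$. After normalization, the pulse $f$ is emitted with probability

$$
\eta_\tau=\frac{D}{D+4+14/\tau^3}. \tag{10}
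$$

For absorption we use time reversal [7,17]. Send $f(t)=f(\tau-t)$ into an empty ensemble driven by $\Omega(1-z,\tau-t)$, where $\Omega$ is the emission control for that ensemble's depth. Let tildes denote the resulting amplitudes evaluated at $(1-z,\tau-t)$. They obey Eq. (2) with both derivatives reversed in sign. Together with the emitting solution, they therefore satisfy

$$
\partial_t(P\tilde P+S\tilde S)+\partial_z(E\tilde E)=0 .
$$

Integrate over $z$ and $t$, using $E(0,t)=P(z,0)=0$ and $\tilde P(z,\tau)=\tilde S(z,\tau)=0$. The result is $\int S_0(z)\tilde S(z,0)\,dz=\sqrt{\eta_\tau}$. Thus the photon is stored in the normalized mode $S_0(1-z)$ with probability $\eta_\tau$. Letting $\tau\to\infty$ at both nodes completes the proof of Eq. (1). The value $\eta_0$ has the cavity form $C/(1+C)$ [11], with $C=D/4$, but no mirrors are used.

Uniform control falls short at every depth. Its optimum is attained by complete retrieval of an eigenmode, and is the same for emission and absorption [7]. Suppose it equalled $\eta_0$. Equality in Eqs. (4) and (5) would force $u\propto z$ and $\partial_zE=E/z$, so $E=zf(t)$ and $P$ would be independent of $z$. Because $\partial_tS=i\Omega^*(t)P$ and $S$ finally vanishes, $S$ would also be independent of $z$. The second line of Eq. (2) would then make $E$ independent of $z$, a contradiction.

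The spatial dependence needed can be simple. Take $u=1-\eta_0z$, for which $-a=b=1+d(1-z)$. Take also the rising pulse $f=\sqrt{2\kappa}\,e^{\kappa t}$ for $t<0$, with $0<\kappa<1$. Equation (7) is solved by $Q=(b/\kappa-1)f^2$, which gives

$$
|\Omega|^2=\kappa\,[\,1-\kappa+d(1-z)\,]. \tag{11}
$$

This static, linear intensity ramp, switched off at $t=0$, stores the photon with probability $\int S^2dz=\eta_0-2\kappa\eta_0^2/d$.

The finite Rydberg lifetime is also easy to include. For $\gamma_s>0$, the emitting solution of Eq. (7) with $Q(z,\tau)=\epsilon$ is

$$
Q=\epsilon\,e^{2\gamma_s(\tau-t)}-f^2+2(a-\gamma_s)\int_t^\tau e^{2\gamma_s(t'-t)}f^2\,dt' .
$$

Let $Q_0$ denote the solution (9). Subtracting their equations gives $Q-Q_0=2\gamma_s\int_t^\tau e^{2\gamma_s(t'-t)}Q_0\,dt'\ge0$, so $Q$ remains positive. Moreover $Q(z,0)\le e^{2\gamma_s\tau}(2a+\epsilon)$, and the time-reversal identity still holds. Emission and absorption therefore succeed with probability at least $e^{-2\gamma_s\tau}\eta_\tau$.

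For the depths of Ref. [4] and $T=1$, Eq. (1) gives $\eta=0.595$. A 300 ns pulse on the rubidium D1 line has $\tau\simeq5.4$ and already gives $0.589$. With a 5 μs Rydberg lifetime, the value is still above $0.55$.

To verify or use the link, the spin waves must be mapped back to light. Consider first a *given* normalized spin wave with continuous density $n(z)>0$. Its optimal retrieval efficiency is $w(1)^2$, where

$$
w'=G(z,w)\equiv\frac d2\left[\sqrt{w^2+2n(z)/d}-w\right],\qquad w(0)=0 . \tag{12}
$$

To prove this, note that Eq. (4) implies $u'\le G(z,u)$. The function $G$ decreases in its second argument. Wherever $u>w$ we thus have $(u-w)'\le0$, and so $u\le w$ throughout.

Conversely, use the profile $w$ in Eqs. (8) and (9). This is allowed because $w'>0$, so $a\ge1$. The solution starts with density $n+\epsilon w'^2/d$. After the phase of the given spin wave is absorbed into $\Omega$, the two initial states differ by $O(\sqrt\epsilon)$ in norm. The evolution does not increase this difference, so the efficiency tends to $w(1)^2$ as $\tau\to\infty$.

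Spontaneous Raman scattering with a uniform pump, as in Ref. [4], creates a flat spin wave, $n=1$. Put $x=d/(2w'^2)$. Equation (12) then gives $w^2=(x-1)^2/(Dx)$ and $(w^2)'=1-1/x$. It follows that $D\,dz=(1+1/x)\,dx$, with $x=1$ at $z=0$. The optimum is therefore

$$
\eta_{\rm flat}=1-\frac{1+\ln x-1/x}{D},\qquad x+\ln x=D+1 . \tag{13}
$$

Uniform control gives the error $e^{-d}[I_0(d)+I_1(d)]\simeq2/\sqrt{\pi D}$ [7], where $I_0$ and $I_1$ are modified Bessel functions. Spatial control thus changes the scaling of this error.

The second read-out problem is storage followed by forward retrieval. It matters for a Rydberg memory, where a collinear control cannot in general phase-match backward emission. Its optimal efficiency is

$$
\eta_{\rm fwd}=\sin^2\!\Theta\;e^{-\frac D2(1-\sin\Theta)},\qquad 4\Theta=D\cos\Theta,\quad 0<\Theta<\frac\pi2 . \tag{14}
$$

For the upper bound, let $u$ and $v$ be the field norms in consecutive writing and reading windows, with $u(0)=1$ and $v(0)=0$. Adding Eq. (4) for the two windows cancels the stored density and leaves

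$$
(u^2+v^2)'+\frac2d\,(u'^2+v'^2)\le0 .
$$

Write $u=r\cos\varphi$ and $v=r\sin\varphi$, with $0\le\varphi\le\pi/2$. Since $r$ is nonincreasing, we may assume $r>0$ throughout. With $l=-r'/r$, the inequality becomes $l^2+\varphi'^2\le d\,l$. Integration and Cauchy–Schwarz give $L^2+\Theta^2\le dL$, where $L=\int l\,dz$ and $\Theta=\varphi(1)$. Consequently $\Theta\le d/2$ and

$$
v(1)^2=e^{-2L}\sin^2\Theta\le\sin^2\!\Theta\,\exp\!\left(\sqrt{d^2-4\Theta^2}-d\right).
$$

The logarithm of the right side is strictly concave in $\Theta$. It is stationary at $2\Theta=d\cos\Theta$, which yields the value (14).

To attain it, take this $\Theta$ and $L=\frac d2(1-\sin\Theta)$. Choose $u=e^{-Lz}\cos\Theta z$ and $v=e^{-Lz}\sin\Theta z$, for which

$$
\begin{aligned}
-u'&=\tfrac d2e^{-Lz}\left[\cos\Theta z-\sin(\Theta-\Theta z)\right],\\
v'&=\tfrac d2e^{-Lz}\left[\cos(\Theta-\Theta z)-\sin\Theta z\right].
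\end{aligned}
$$

Both brackets are positive because $\Theta<\pi/2$, and $-u'\le du/2$. Hence $a\le-1$ for $u$ and $a\ge1$ for $v$, so Eq. (9) applies to both stages.

Up to terms of order $\epsilon$, the writing solution starts empty and ends with density $-(u^2)'-2u'^2/d$. To the same accuracy, the reading solution starts with density $(v^2)'+2v'^2/d$. These densities are equal because $L^2+\Theta^2=dL$. Apart from an overall sign, the amplitude mismatches are thus $O(\sqrt\epsilon)$, and the efficiency tends to Eq. (14).

Stefanatos *et al.* [16] solved the corresponding extremal problem for two steady fields in a double-$\Lambda$ frequency converter. At $D=100$, Eq. (14) reproduces their optimum of 0.9094. What is new here is that this value bounds every time-dependent three-level memory, and that a memory can reach it. At $D=10$, the depth used for storage in Ref. [4], the ceiling is 47.7%. Table I compares our results with the previous optima.

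**Table I.** Optimal performance without spin decay. The coefficients 5.8 and 38 are the numerical results of Ref. [7], converted from $d$ to $D=2d$. The value 0.54 is from Refs. [7,8]. The sign $\simeq$ denotes large-$D$ behavior.

| Quantity | Uniform control | Arbitrary control (this work) |
|---|---|---|
| Emission or absorption error | $\simeq5.8/D$ | $4/(D+4)$ |
| Link error ($T=1$, equal depths) | $\simeq11.6/D$ | $\simeq8/D$ |
| Flat-wave read-out error | $\simeq2/\sqrt{\pi D}$ | $\simeq(1+\ln D)/D$ |
| Flat-wave efficiency, $D=20$ | 0.751 | 0.808 |
| Forward-memory error | $\simeq38/D$ | $\simeq\pi^2/D$ |
| Forward-memory efficiency, $D=24$ | 0.54 | 0.70 |

We now turn to entanglement, starting with the which-path form. Let A hold one excitation, for example one heralded by Raman scattering [2], and let B be empty. Since the excitation can only be moved or lost, the final state of a low-lying mode in A and a high-lying mode in B is

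$$
\rho=|\chi\rangle\langle\chi|+\left(1-|\alpha|^2-|\beta|^2\right)|00\rangle\langle00|,\qquad
|\chi\rangle=\alpha|10\rangle+\beta|01\rangle . \tag{15}
$$

Ensemble A retains at least $|\alpha|^2$, so Eq. (6) gives $|\beta|^2\le\eta(1-|\alpha|^2)$. The concurrence [19] and the fidelity with $(|10\rangle+|01\rangle)/\sqrt2$ therefore obey

$$
\mathcal C=2|\alpha\beta|\le\sqrt\eta,\qquad F=\frac{|\alpha+\beta|^2}{2}\le\frac{1+\eta}{2}. \tag{16}
$$

Both bounds are sharp. Starting from the mode $S_0$, one rotates a fraction $|\alpha|^2$ of the excitation into an uncoupled ground sublevel and sends the rest with the pulses above. The choice $|\alpha|^2=1/2$ gives the optimal concurrence, and $|\alpha|^2=1/(1+\eta)$ gives the optimal fidelity. If the initial spin wave is flat, the same procedure works with $\eta_{\rm flat}$ replacing A's factor in Eq. (1).

For the state of optimal concurrence, $\langle\sigma_x\sigma_x\rangle=\langle\sigma_y\sigma_y\rangle=\sqrt\eta$. Ideal qubit measurements in the $xy$ plane then give a Clauser–Horne–Shimony–Holt (CHSH) value of $2\sqrt{2\eta}$. With depths 20 and 10 and $T=1$, we obtain $\mathcal C=0.77$ and a CHSH value of 2.18, with no trial discarded.

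For entanglement in K-vector space, suppose A initially holds a local Bell pair of two spin-wave qubits, a resource that Rydberg blockade can supply [20]. One qubit stays in A. The other is sent through two paths with identical controls. In the limit of long pulses the result is

$$
\rho=\eta\,|\psi\rangle\langle\psi|+(1-\eta)\,\frac{I_A}{2}\otimes|0\rangle\langle0|_B,\qquad
|\psi\rangle=\frac{|k_1\rangle_{\rm low}|k_1'\rangle_{\rm high}+|k_2\rangle_{\rm low}|k_2'\rangle_{\rm high}}{\sqrt2}. \tag{17}
$$

Its unconditional fidelity is $\eta$. This is optimal, because the fidelity cannot exceed the probability that B is excited. Conditioned on that event, the fidelity is one.

Assign the outcome $+1$ to an empty B. The vacuum term then contributes nothing to the correlations, since A's outcomes are unbiased, and the CHSH value is $2\sqrt2\,\eta$. For $T=1$ and equal depths, this exceeds 2 once $D>21.2$.

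These statements have a definite scope. They use the one-dimensional, independent-scattering model of Ref. [7] and omit atomic motion and technical noise. The numbers are limits of that model, not predictions for a particular apparatus. The bounds do not constrain cavities, multiple passes, ordered arrays, or protocols that herald success or correct loss. A general $\Omega(z,t)$ also calls for oblique or side illumination, which costs laser power and changes the spin-wave vector.

In summary, we have determined the greatest entanglement that one photon can establish in a single pass between low- and high-lying spin waves, and have given explicit controls that approach it. The accepted optical-depth limit turns out to depend on the assumption of uniform control. Removing that assumption improves the link at every depth, reduces the large-depth error of a forward memory about fourfold, and improves the scaling of the read-out error for Raman-generated spin waves. Within the model, no further shaping of the controls can do better.

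---

[1] H. J. Kimble, Nature **453**, 1023 (2008).

[2] L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature **414**, 413 (2001).

[3] M. Saffman, T. G. Walker, and K. Mølmer, Rev. Mod. Phys. **82**, 2313 (2010).

[4] D. S. Ding *et al.*, arXiv:1512.02772.

[5] E. Distante *et al.*, Nat. Commun. **8**, 14072 (2017).

[6] Z.-Y. An *et al.*, arXiv:2504.05021.

[7] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007); A. V. Gorshkov *et al.*, Phys. Rev. Lett. **98**, 123601 (2007).

[8] N. B. Phillips, A. V. Gorshkov, and I. Novikova, Phys. Rev. A **78**, 023801 (2008).

[9] M. T. Manzoni *et al.*, New J. Phys. **20**, 083048 (2018).

[10] J. Mohan *et al.*, arXiv:2609.26889.

[11] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).

[12] P. M. Burdekin *et al.*, arXiv:2411.17365.

[13] A. Asenjo-Garcia *et al.*, Phys. Rev. X **7**, 031024 (2017).

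[14] M. Fleischhauer and M. D. Lukin, Phys. Rev. A **65**, 022314 (2002).

[15] X. Zhang, A. Kalachev, and O. Kocharovskaya, arXiv:1407.2888.

[16] D. Stefanatos, A. Smponias, H. R. Hamedi, and E. Paspalakis, arXiv:2112.13615.

[17] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[18] G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. **12**, 063024 (2010).

[19] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[20] J. Li *et al.*, Phys. Rev. Lett. **123**, 140504 (2019).
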